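\documentclass{amsart}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dirac}{\slashed{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spin}{\mathrm{Spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Counting harmonic spinors]{Counting harmonic spinors on the Davis 4-manifold and on hyperbolic manifolds of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the space of harmonic spinors on the Davis hyperbolic 4-manifold, with its fully symmetric spin structure, has dimension exactly $24$. This answers a question of Ratcliffe, Ruberman and Tschantz. We also construct, for every $n\ge 2$, closed hyperbolic $n$-manifolds on which the dimension of the space of harmonic spinors grows linearly with the volume, and we prove that faster growth is impossible.
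\end{abstract}

\maketitle

\section{Introduction}

A closed Riemannian spin manifold $M$ carries a Dirac operator $\dirac$, which is a self-adjoint elliptic operator on the sections of its complex spinor bundle. The kernel $\HH=\HH(M)$ is the space of {\it harmonic spinors}. In even dimensions it has a chiral decomposition $\HH=\HH^+\oplus\HH^-$, and $\dim\HH^+-\dim\HH^-$ is the $\widehat A$-genus. The dimension of $\HH$ itself depends on the metric and is seldom known. A hyperbolic manifold has $\widehat A$-genus zero and negative scalar curvature, so the index theorem gives no lower bound and the Lichnerowicz vanishing theorem does not apply.

For surfaces one can use complex analysis. Hitchin \cite{H} proved in this way the sharp bound $\dim\HH^\pm\le\lfloor (g+1)/2\rfloor$ in genus $g$. The first closed hyperbolic example of higher dimension is due to Ratcliffe, Ruberman and Tschantz \cite{RRT}. They applied the $G$-spin theorem to an isometry of order $15$ of the Davis 4-manifold \cite{D}, obtained $\dim\HH\ge 20$ for its symmetric spin structure, and asked for the exact dimension. Ratcliffe and Tschantz \cite{RT2} then showed that this spin structure is {\it fully symmetric}, that is, invariant under all orientation preserving isometries. They computed the index for the whole symmetry group and raised the lower bound to $24$. An index cannot detect a representation that occurs in both $\HH^+$ and $\HH^-$. Our main result is that there is no such representation.

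\begin{theorem}\label{T:davis}
For the fully symmetric spin structure on the Davis hyperbolic $4$-manifold, the space $\HH$ has complex dimension exactly $24$. Each of $\HH^+$ and $\HH^-$ is an irreducible $12$-dimensional representation of the symmetry group of the spin structure.
\end{theorem}

It was suggested in \cite{RRT} that equivariant index theory should also produce examples in other even dimensions. We know of no earlier closed hyperbolic examples outside dimensions $2$ and $4$. The next theorem gives examples in all dimensions, odd as well as even.

\begin{theorem}\label{T:covers}
Let $M$ be a closed spin hyperbolic $n$-manifold with $n\ge2$. Suppose that $\pi_1(M)$ is arithmetic of simplest type, or is commensurable with the reflection group of a compact Coxeter polytope in $H^n$. Then $M$ has a finite cover $N$ that has, for each $k\ge1$, a $k$-fold cyclic cover $N_k$ with $\dim\HH(N_k)\ge k$ for the spin structure pulled back from $M$.
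\end{theorem}

Together with a universal upper bound, this determines the largest possible rate of growth.

\begin{theorem}\label{T:growth}
Let $n\ge2$, and let $h_n(V)$ be the supremum of $\dim\HH(M)$ over all closed spin hyperbolic $n$-manifolds $M$ of volume at most $V$. There are constants $c_n,C_n>0$ such that
$$c_nV\le h_n(V)\le C_nV\quad\hbox{for all sufficiently large } V.$$
\end{theorem}

The main step toward Theorem \ref{T:davis} is a substitute for the fact that the degree of a line bundle on a Riemann surface limits the zeros of its holomorphic sections. The Davis manifold has two distinguished points, and we show that a non-zero harmonic spinor cannot vanish to order $7$ at both. This excludes the small representations that might be common to $\HH^+$ and $\HH^-$. A mean value inequality and a reflection exclude the large ones. We rely on two earlier computations of Ratcliffe and Tschantz, namely the equivariant index \cite{RT2} and the injectivity radius \cite{RT1}. The remaining estimates can be checked by hand.

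For Theorem \ref{T:covers} we follow \cite{RRT} in using an isometry with isolated fixed points. In odd dimensions such an isometry reverses orientation, and for involutions the corresponding Lefschetz formula is due to Freed \cite{F}. The idea of arranging that the local terms of a Lefschetz number cannot cancel is familiar from the cohomology of arithmetic groups; see Rohlfs and Speh \cite{RS}. We achieve this, without computing any signs, by applying a conjugacy separability theorem of Minasyan and Zalesskii \cite{MZ} to the spin double cover of the lattice.

\subsection*{Outline}
In \S2, we fix notation and recall the local theory of harmonic spinors. In \S3, we bound $\dim\HH$ from below by counting fixed points. In \S4, we prove Theorem \ref{T:covers}. In \S5, we prove Theorem \ref{T:growth}. In \S6, we estimate a weight function on the Davis manifold. In \S7, we use it to prove Theorem \ref{T:davis}. The last two sections are independent of \S\S3--5.

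\section{Preliminaries}

All manifolds are connected, and dimensions of spaces of spinors are complex dimensions. We write $t_+=\max(t,0)$.

\subsection{Hyperbolic spin manifolds}
We use the hyperboloid model of $H^n$, in which $\cosh d(x,y)=-x\circ y$ for the Lorentzian inner product $\circ$. By \cite[Theorem 2.1]{RRT}, a spin structure on an orientable manifold $M=\Gamma\backslash H^n$ is the same as a {\it lift} of $\Gamma$, that is, a subgroup $\hat\Gamma$ of $\Spin^+(n,1)$ that projects isomorphically onto $\Gamma$. Spinors on $M$ are $\hat\Gamma$-invariant spinors on $H^n$. A subgroup of $\hat\Gamma$ defines a cover of $M$ with the pulled back spin structure.

\subsection{The Lichnerowicz formula}
Let $\Delta=\operatorname{div}\operatorname{grad}$. On a hyperbolic $n$-manifold we have $\dirac^2=\nabla^*\nabla-n(n-1)/4$; see \cite[\S II.8]{LM}. Hence a harmonic spinor $\psi$ satisfies
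\begin{equation}\label{E:lich}
\tfrac12\Delta|\psi|^2=|\nabla\psi|^2-\tfrac{n(n-1)}{4}|\psi|^2.
\end{equation}

\subsection{Taylor series in dimension 4}\label{S:taylor}
Identify $H^4$ conformally with the unit ball so that a given point $p$ is the origin. Let $W^\pm$ be the half-spin representations of $\Spin(4)$. By the conformal covariance of $\dirac$ (see \cite{H}), harmonic spinors $\psi$ on $H^4$ correspond, $\Spin(4)$-equivariantly, to functions $f$ from the ball to $W^+\oplus W^-$ with $\sum e_i\partial_if=0$. The norms are related by
$$|\psi(y)|^2=(1-|y|^2)^3|f(y)|^2.$$
The function $f$ is harmonic, so it is a sum $\sum f_k$ of homogeneous harmonic polynomials. These solve the same equation as $f$ and are mutually orthogonal on spheres about the origin. We say that $\psi$ {\it vanishes to order} $j$ at $p$ if $f_k=0$ for all $k<j$.

Put $c=\cosh d(p,y)$, so that $|y|^2=(c-1)/(c+1)$. The mean of $|\psi|^2$ over the sphere about $p$ with parameter $c$ is then
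\begin{equation}\label{E:mean}
\Phi(c)=\sum_{k\ge0}a_k\varphi_k(c),\qquad \varphi_k(c)=\frac{(c-1)^k}{(c+1)^{k+3}},
\end{equation}
where $a_k\ge0$ is $8$ times the mean of $|f_k|^2$ over the unit sphere. In particular $a_0=8|\psi(p)|^2$. Since it comes from a convergent power series in $|y|^2$, the series may be differentiated term by term.

Let $S^k$ be the irreducible representation of ${\rm SU}(2)$ of dimension $k+1$. As representations of $\Spin(4)={\rm SU}(2)\times{\rm SU}(2)$, the spaces $W^\pm$ are $S^1\otimes S^0$ and $S^0\otimes S^1$, and the harmonic polynomials of degree $k$ form $S^k\otimes S^k$. For $k\ge1$, those with values in $S^1\otimes S^0$ form $(S^{k+1}\otimes S^k)\oplus(S^{k-1}\otimes S^k)$. The operator $\sum e_i\partial_i$ is non-zero on this space and maps it to $S^{k-1}\otimes(S^{k-1}\otimes S^1)$, so its kernel is the first summand. Thus for all $k\ge0$ the homogeneous solutions of degree $k$ form the representation
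\begin{equation}\label{E:jets}
S^{k+1}\otimes S^k\ \hbox{ in one chirality, and }\ S^k\otimes S^{k+1}\ \hbox{ in the other.}
\end{equation}

\section{The equivariant index in even and odd dimensions}

Let $m=\lceil n/2\rceil$ and $\delta=2^{2m-n}$, so that $\delta=1$ for even $n$ and $\delta=2$ for odd $n$. Regard $H^n$ as a totally geodesic subspace of $H^{2m}$. Let $L$ be its stabilizer in ${\rm SO}^+(2m,1)$, and let $\hat L$ be the preimage of $L$ in $\Spin^+(2m,1)$. Restriction to $H^n$ identifies $L$ with ${\rm SO}^+(n,1)$ for even $n$, and with the full isometry group ${\rm O}^+(n,1)$ for odd $n$. The identity component of $\hat L$ is $\Spin^+(n,1)$.

Let $E^\pm$ be the restrictions to $H^n$ of the half-spinor bundles of $H^{2m}$. Using an orthonormal frame of $H^n$, define
$$D=\sum_{i=1}^ne_i\nabla_{e_i}:C^\infty(E^+)\to C^\infty(E^-).$$
This operator is elliptic and $\hat L$-equivariant, and its adjoint is given by the same formula. For even $n$ it is the chiral Dirac operator. For odd $n$, each of $E^\pm$ is a copy of the spinor bundle of $H^n$, and $D$ and $D^*$ become $\pm\dirac$ after Clifford multiplication by the unit normal, which is parallel. Hence on a closed spin hyperbolic $n$-manifold $M$ we have
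\begin{equation}\label{E:ker}
\dim\ker D+\dim\ker D^*=\delta\dim\HH(M).
\end{equation}

Suppose that an isometry of $H^n$ has exactly one fixed point. Its differential there does not have $1$ as an eigenvalue, and so has determinant $(-1)^n$. In particular the isometry lies in $L$. If $b\in\hat L$ has exactly one fixed point $x$ in $H^n$, let $db_x$ be its differential on ${\rm T}_x(H^n)$, and put
$$\nu(b)=\frac{\tr(b,E^+_x)-\tr(b,E^-_x)}{\det(1-db_x)}.$$
This number depends only on the conjugacy class of $b$ in $\hat L$.

\begin{lemma}\label{L:local}
We have $|\nu(b)|\ge\delta\,2^{-m}$.
\end{lemma}
\begin{proof}
Let $\theta_1,\dots,\theta_m$ be the rotation angles of $b$ on ${\rm T}_x(H^{2m})$. If $n$ is odd, then $b$ acts by $-1$ on the line normal to $H^n$. So in either parity
$$\delta\det(1-db_x)=\prod 4\sin^2(\theta_j/2).$$
The difference of the half-spin characters has absolute value $\prod2|\sin(\theta_j/2)|$; see \cite[Part II, \S8]{AB}. Therefore $|\nu(b)|^2=\delta/\det(1-db_x)\ge\delta2^{-n}=\delta^22^{-2m}$.
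\end{proof}

\begin{proposition}\label{P:fixed}
Let $M=\Gamma\backslash H^n$ be closed, with spin structure $\hat\Gamma$. Let $\hat g\in\hat L$ normalize $\hat\Gamma$ and have exactly one fixed point in $H^n$. Suppose that every element of the coset $\hat\Gamma\hat g$ that fixes a point of $H^n$ is conjugate to $\hat g$ in $\hat L$. Then the induced isometry $\phi$ of $M$ satisfies
$$\dim\HH(M)\ge 2^{-m}\,|{\rm Fix}(\phi)|.$$
\end{proposition}
\begin{proof}
If $\phi$ fixes $\Gamma x$, then a unique $b\in\hat\Gamma\hat g$ fixes $x$. The actions induced by $\hat g$ on the tangent space and on the fibers of $E^\pm$ at $\Gamma x$ are those of $b$ at $x$. As $b$ is conjugate to $\hat g$, the fixed point is non-degenerate and $\nu(b)=\nu(\hat g)$. The Atiyah--Bott fixed point formula \cite{AB} now reads
$$\tr(\hat g,\ker D)-\tr(\hat g,\ker D^*)=|{\rm Fix}(\phi)|\,\nu(\hat g).$$
Since $\hat g$ acts unitarily, the left side has absolute value at most $\delta\dim\HH(M)$ by \eqref{E:ker}. The result follows from Lemma \ref{L:local}.
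\end{proof}

\section{Hyperbolic $n$-manifolds with many harmonic spinors}

A group is {\it compact special} if it is the fundamental group of a compact special cube complex in the sense of Haglund and Wise \cite{HW1}. This property passes to subgroups of finite index. We need only the following two facts about a word hyperbolic group $\Lambda$.
\begin{enumerate}
\item[(A)] If $\Lambda$ is virtually compact special, then any two non-conjugate elements of $\Lambda$ have non-conjugate images in some finite quotient \cite[Theorem 1.1]{MZ}.
\item[(B)] If $\Lambda$ is compact special, then each quasiconvex subgroup of $\Lambda$ is a retract of a subgroup of finite index; see \cite{HW1} and \cite[Theorem 1.3]{CDW}.
\end{enumerate}

\begin{theorem}\label{T:special}
Let $\Lambda$ be a cocompact discrete subgroup of ${\rm O}^+(n,1)$ that is virtually compact special and contains an element $g$ with exactly one fixed point in $H^n$. Then the conclusion of Theorem \ref{T:covers} holds for every spin manifold $M=\Gamma_0\backslash H^n$ with $\Gamma_0$ commensurable with $\Lambda$.
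\end{theorem}
\begin{proof}
Replacing $\Lambda$ by $\Lambda\cap L$, we may assume that $\Lambda\subset L$. Let $\tilde\Lambda$ be the full preimage of $\Lambda$ in $\hat L$, let $\hat g\in\tilde\Lambda$ lie over $g$, and let $\hat\Gamma_0$ be the spin structure of $M$. The group $\hat\Gamma_0\cap\tilde\Lambda$ has finite index in $\tilde\Lambda$ and is isomorphic to $\Gamma_0\cap\Lambda$. Hence $\tilde\Lambda$ is word hyperbolic and virtually compact special.

The elements of $\tilde\Lambda$ that fix a point of $H^n$ form finitely many conjugacy classes, because the action is proper and cocompact. By (A), there is a normal subgroup $\hat\Gamma_1$ of finite index such that the class of $\hat g$ remains distinct from each of the other such classes in $\tilde\Lambda/\hat\Gamma_1$. We may shrink $\hat\Gamma_1$ so that it is compact special and lies in $\hat\Gamma_0$. Every element of $\hat\Gamma_1\hat g$ with a fixed point is now conjugate to $\hat g$. Thus Proposition \ref{P:fixed} applies to every subgroup of finite index in $\hat\Gamma_1$ that is normalized by $\hat g$.

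We next find such a subgroup with a $\hat g$-invariant epimorphism to $\Z$. Let $r$ be the order of $g$, so that $\hat g^r=\pm1$. The pairs of endpoints of axes of elements of $\hat\Gamma_1$ are dense in $S^{n-1}\times S^{n-1}$. So we can choose $a\in\hat\Gamma_1$ whose axis has endpoints $\zeta_\pm$ such that the $2r$ points $g^j\zeta_\pm$, $0\le j<r$, are distinct. After $a$ is replaced by a high power, the elements $a_j=\hat g^ja\hat g^{-j}$, $0\le j<r$, freely generate a Schottky group $F$. It is quasiconvex in $\hat\Gamma_1$ and normalized by $\hat g$.

By (B), some subgroup $\hat\Gamma_2$ of finite index in $\hat\Gamma_1$ contains $F$ and retracts onto it. Hence there is a homomorphism $u_0:\hat\Gamma_2\to\Z$ with $u_0(a_j)=1$ for all $j$. Define
$$\hat\Gamma=\bigcap_{j=0}^{r-1}\hat g^j\hat\Gamma_2\hat g^{-j},\qquad u(\gamma)=\sum_{j=0}^{r-1}u_0(\hat g^j\gamma\hat g^{-j})\quad(\gamma\in\hat\Gamma).$$
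The homomorphism $u$ is invariant under conjugation by $\hat g$. It is non-zero, since $a\in\hat\Gamma$ and $u(a)=r$. After dividing by a positive integer, we may assume that $u$ maps onto $\Z$.

Let $M_k$ be the spin manifold defined by $u^{-1}(k\Z)$. It is a $k$-fold cyclic cover of $M_1$. By the invariance of $u$, the element $\hat g$ induces an isometry of $M_k$ that commutes with the covering transformations. This isometry has a fixed point, and therefore has at least $k$ of them. Proposition \ref{P:fixed} gives $\dim\HH(M_k)\ge2^{-m}k$. Take $N=M_{2^m}$ and $N_k=M_{2^mk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:covers}]
An arithmetic group of simplest type is, up to conjugacy, commensurable with the group $\Lambda={\rm O}^+(q,\mathcal O)$. Here $\mathcal O$ is the ring of integers of a totally real field, and $q$ is a form over this field with signature $(n,1)$ at one real place and definite at the others. Diagonalizing $q$ over the field does not change the commensurability class. So we may assume that $\Lambda$ contains $g={\rm diag}(-1,\dots,-1,1)$, with the last coordinate timelike. This element has exactly one fixed point. The cocompact group $\Lambda$ is virtually compact special by \cite{BHW,HW3}.

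If $\Lambda$ is the reflection group of a compact Coxeter polytope, then it is virtually compact special by \cite{HW2}. Let $g$ be the product of the reflections in the $n$ sides through a vertex. Their normals are linearly independent, so $g$ fixes only that vertex. In both cases Theorem \ref{T:special} applies.
\end{proof}

\section{An upper bound in terms of volume}

A linear upper bound follows from local elliptic estimates if the injectivity radius is bounded below. The point of the next theorem is that no such hypothesis is needed.

\begin{theorem}\label{T:upper}
For each $n\ge2$ there is a constant $C_n$ such that $\dim\HH(M)\le C_n\vol(M)$ for every closed spin hyperbolic $n$-manifold $M$.
\end{theorem}
\begin{proof}
For $n=2$ this follows from Hitchin's bound and the Gauss--Bonnet theorem. Let $n\ge3$ and $\psi\in\HH(M)$. For $t>0$, put
$$w=(|\psi|^2+t)^{1/2},\qquad p=\frac{n-2}{n-1},\qquad u=w^p.$$
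We first recall the refined Kato inequality \cite{CGH}. At a given point, choose an orthonormal frame with $\nabla w$ a multiple of $e_1$. Then $|\nabla w|\le|\nabla_{e_1}\psi|$, and $\dirac\psi=0$ gives $|\nabla_{e_1}\psi|^2\le(n-1)\sum_{i>1}|\nabla_{e_i}\psi|^2$. Hence $|\nabla\psi|^2\ge\frac n{n-1}|\nabla w|^2$. By \eqref{E:lich} we get $w\Delta w\ge\frac1{n-1}|\nabla w|^2-\frac{n(n-1)}4w^2$, and therefore
\begin{equation}\label{E:sub}
\Delta u\ge-\tfrac{n(n-2)}4\,u.
\end{equation}

Let $\iota(x)$ be the injectivity radius at $x$, which is a $1$-Lipschitz function. By the Margulis lemma (see \cite[Chapter 12]{R}), there is an $\epsilon>0$, depending only on $n$, such that each component of $\{\iota<3\epsilon\}$ is isometric to an open subset of $\langle\gamma\rangle\backslash H^n$ with $\gamma$ loxodromic. The distance $r$ from the axis of $\gamma$ satisfies $\Delta r=(n-2)\coth r+\tanh r\ge n-1$. The axis has codimension at least $2$. So for a Lipschitz function $f$ with compact support in $\{\iota<3\epsilon\}$, integration by parts gives
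$$(n-1)\|f\|_2^2\le\int f^2\Delta r\le2\|f\|_2\|\nabla f\|_2.$$
Apply this to $f=\chi u$, where $\chi=\min(1,(2-\iota/\epsilon)_+)$. With \eqref{E:sub} we obtain
\begin{align*}
\tfrac{(n-1)^2}4\int\chi^2u^2\le\int|\nabla(\chi u)|^2&=-\int\chi^2u\Delta u+\int u^2|\nabla\chi|^2\\
&\le\tfrac{n(n-2)}4\int\chi^2u^2+\epsilon^{-2}\int_{M'}u^2,
\end{align*}
where $M'=\{\iota\ge\epsilon\}$. Now $(n-1)^2-n(n-2)=1$, and $\chi=1$ outside $M'$. Letting $t\to0$ and writing $s=2p\ge1$, we find that
\begin{equation}\label{E:thick}
\int_M|\psi|^s\le(1+4\epsilon^{-2})\int_{M'}|\psi|^s.
\end{equation}

We finish with a standard sampling argument. Let $0<\eta<\epsilon/2$, and let $Y$ be a maximal $\eta$-separated subset of $M'$. Then $|Y|\le\vol(M)/v(\eta/2)$, where $v(r)$ is the volume of a ball of radius $r$ in $H^n$. Suppose that $\psi$ vanishes on $Y$. For $x\in M'$, the interior elliptic estimate on the embedded ball $B(x,\epsilon)$ gives
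$$|\psi(x)|\le\eta\sup_{B(x,\epsilon/2)}|\nabla\psi|\le C\eta\Big(\int_{B(x,\epsilon)}|\psi|^s\Big)^{1/s},$$
with $C$ depending only on $n$. Hence $\int_{M'}|\psi|^s\le(C\eta)^sv(\epsilon)\int_M|\psi|^s$. If $\eta$ is small enough in terms of $n$, this and \eqref{E:thick} force $\psi=0$. Therefore $\dim\HH(M)\le2^{\lfloor n/2\rfloor}|Y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:growth}]
The upper bound is Theorem \ref{T:upper}. The form $x_1^2+\dots+x_n^2-\sqrt2\,x_{n+1}^2$ over $\Z[\sqrt2]$ defines a cocompact arithmetic subgroup of ${\rm SO}^+(n,1)$ of simplest type. By Selberg's lemma, its preimage in $\Spin^+(n,1)$ has a torsion-free subgroup of finite index, and this subgroup defines a closed spin manifold. Apply Theorem \ref{T:covers} to it and take $k=\lfloor V/\vol(N)\rfloor$.
\end{proof}

\section{A weight function on the Davis hyperbolic 4-manifold}

\subsection{The tessellation by 120-cells}
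We recall some facts from \cite{RT1} and \cite[\S10]{RRT}. From now on $M=\Gamma\backslash H^4$ is the Davis manifold, obtained by identifying opposite sides of a regular 120-cell $P$ with dihedral angle $2\pi/5$. The translates of $P$ tessellate $H^4$, and each cell is the Voronoi cell of its center. The symmetry group of the tessellation is generated by the reflections in the sides of a $(5,3,3,5)$ Coxeter simplex $T$. The vertices $v_1,\dots,v_5$ of $T$ are the centers of faces of $P$ of dimensions $0,\dots,4$. With $\tau=(1+\sqrt5)/2$, their distances are given by
\begin{equation}\label{E:gram}
\cosh d(v_i,v_j)=\tau^{|s_i-s_j|},\qquad(s_1,\dots,s_5)=(0,2,3,4,6).
\end{equation}
The isometry $\sigma$ with $\sigma v_i=v_{6-i}$ interchanges the set $\Gamma v_5$ of centers of cells and the set $\Gamma v_1$ of vertices. These two sets project to two points $C$ and $A$ of $M$. We call two centers {\it adjacent} if their cells share a side. Put
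$$\alpha=2\tau^4-1=3+6\tau,\qquad\beta=\alpha^2-(\alpha^2-1)\cos(\pi/5)=9+14\tau.$$

\begin{lemma}\label{L:dist}
A center and a vertex have $\cosh d\ge\tau^6=5+8\tau$. Two adjacent centers have $\cosh d=\alpha$, any other two distinct centers have $\cosh d\ge\beta$, and no three centers are mutually adjacent.
\end{lemma}
\begin{proof}
The centers nearest to a vertex are those of the cells that contain it, which gives the first statement. Adjacent centers are at distance $2d(v_4,v_5)$, which gives the value $\alpha$. The directions from $v_5$ to the adjacent centers are the vertices of a 600-cell, so they make angles of at least $\pi/5$. By the law of cosines, two distinct centers adjacent to $v_5$ have $\cosh d\ge\beta$. In particular they are not adjacent.

Now let $p$ be nearest to $v_5$ among the centers that are neither equal nor adjacent to $v_5$. The hyperplane of some side of $P$ separates $p$ from $v_5$. Let $r$ be the reflection in this hyperplane. Then $rp$ is a center strictly nearer to $v_5$, and $rp\ne v_5$. So $rp$ and $rv_5$ are distinct centers adjacent to $v_5$, and $\cosh d(p,v_5)=\cosh d(rp,rv_5)\ge\beta$.
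\end{proof}

Applying $\sigma$, we see that the statements about pairs and triples of centers also hold for vertices.

\subsection{Bounds for the weight}
Let $\lambda=2\sqrt5=4.4721\ldots$, and define
$$\Theta(x)=\sum_{p\in\Gamma v_5\cup\Gamma v_1}\big(\lambda-\cosh d(x,p)\big)_+.$$
This function is invariant under the symmetries of the tessellation, and so it descends to $M$.

\begin{lemma}\label{L:max}
We have $\Theta\le3.85$.
\end{lemma}
\begin{proof}
Suppose that $N\ge1$ points contribute to $\Theta(x)$, and let $z$ be their vector sum. Put $|z|^2=-z\circ z$, which is the sum of $\cosh d(p,q)$ over all ordered pairs of these points. By the reverse Cauchy--Schwarz inequality,
$$\Theta(x)=N\lambda+x\circ z\le N\lambda-|z|.$$
For $N=1,2,3$, Lemma \ref{L:dist} shows that $|z|^2$ is at least $1$, $2+2\alpha=4\tau^4$, and $3+2\alpha+4\tau^6>100$, respectively. Then $\Theta(x)$ is at most $3.48$, $3.71$, and $3.42$.

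Let $N\ge4$, with $N_1$ centers and $N_2$ vertices. By Mantel's theorem, a graph on $N_i$ points without triangles has at most $N_i^2/4$ edges. Hence
$$|z|^2\ge\tfrac12(\alpha+\beta)(N_1^2+N_2^2)+2\tau^6N_1N_2-(\beta-1)N.$$
As $\frac12(\alpha+\beta)=6+10\tau>\tau^6$, the right side is smallest when $N_1=N_2=N/2$. Thus
$$|z|^2\ge\tfrac12(11+18\tau)N^2-(8+14\tau)N\ge20N^2-30.7N.$$
On the other hand $(N\lambda-3.85)^2\le20N^2-34.43N+14.83$. Since $3.73N\ge14.83$, we conclude that $|z|\ge N\lambda-3.85$.
\end{proof}

\begin{lemma}\label{L:min}
We have $\Theta\ge1.8$.
\end{lemma}
\begin{proof}
Suppose that $\Theta(x)<1.8$. We may assume that $x\in T$, so that $x=\sum x_iv_i$ with all $x_i\ge0$. Put $y_i=\cosh d(x,v_i)$ and $h=\tau^3y_3-\lambda$. Note that $\sum x_iy_i=-x\circ x=1$.

We first bound $h$. We have $y_1,y_5>\lambda-1.8>2.67$. The vector $2\tau^2v_4$ is the sum of two centers, and $2\tau^2v_2$ is the sum of two vertices. Hence $y_2,y_4>(2\lambda-1.8)/(2\tau^2)>2.67/\tau^2$. By \eqref{E:gram},
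$$y_3=\tau^3(x_1+x_5)+\tau(x_2+x_4)+x_3\le\frac{\tau^3}{2.67}\sum x_iy_i=\frac{\tau^3}{2.67}.$$
Therefore $h\le\tau^6/2.67-\lambda<2.25$.

The point $v_3$ is the center of a pentagon that lies in five cells. The centers of these cells are $\tau^3v_3+su_j$, and the vertices of the pentagon are $\tau^3v_3+su_j'$, where $s=\sqrt{\tau^6-1}$. Here $u_0,\dots,u_4$ are equally spaced unit vectors in a plane in ${\rm T}_{v_3}(H^4)$, and $u_0',\dots,u_4'$ are equally spaced unit vectors in the orthogonal plane. Write $x=y_3v_3+(\xi+\xi')/s$ with $\xi$ and $\xi'$ in these two planes. The ten points contribute $\ell+\ell'$ to $\Theta(x)$, where
$$\ell=\sum_j(\xi\cdot u_j-h)_+,\qquad\ell'=\sum_j(\xi'\cdot u_j'-h)_+.$$
Thus $\ell+\ell'<1.8$. Put $Z=(|\xi|^2+|\xi'|^2)^{1/2}$. The equation $x\circ x=-1$ says that
\begin{equation}\label{E:Z}
Z^2=(1-\tau^{-6})\big((h+\lambda)^2-\tau^6\big).
\end{equation}
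For $h\ge0$ we have the estimates
\begin{gather}
Z^2\ge0.94h^2+8.44h+1.94,\label{E:Zlow}\\
(2h+\ell)^2+(2h+\ell')^2\le8h^2+7.2h+3.24.\label{E:Q}
\end{gather}
The sums of two consecutive $u_j$ are five equally spaced vectors of length $\tau$, and so are the sums of three consecutive $u_j$. With $\kappa=\tau\cos(\pi/5)=\tau^2/2$, it follows that
\begin{equation}\label{E:two}
\ell\ge\kappa|\xi|-2h\quad\hbox{and}\quad\ell\ge\kappa|\xi|-3h.
\end{equation}
The same holds for $\ell'$ and $\xi'$. We reach a contradiction in each of four cases.

{\it Case 1: $h\le-0.18$.} Since $\sum u_j=\sum u_j'=0$, we have $\ell+\ell'\ge-10h\ge1.8$.

{\it Case 2: $-0.18\le h\le0$.} By \eqref{E:two}, we have $\ell+\ell'\ge\kappa Z-6h$. By \eqref{E:Z}, the right side is a concave function of $h$. It exceeds $1.95$ at $h=-0.18$ and exceeds $1.82$ at $h=0$. So $\ell+\ell'>1.8$.

{\it Case 3: $0\le h\le1$.} By \eqref{E:two} and \eqref{E:Q}, we have $\kappa^2Z^2\le8h^2+7.2h+3.24$. As $\kappa^2>1.71$, inequality \eqref{E:Zlow} gives $\kappa^2Z^2\ge1.6h^2+14.4h+3.3$. Hence $6.4h^2\ge7.2h+0.06$, which is false on $[0,1]$.

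{\it Case 4: $1\le h\le2.25$.} The vector $\xi$ is a non-negative combination of two consecutive $u_j$, say $u_0$ and $u_1$. Put $\ell_j=(\xi\cdot u_j-h)_+$, and let $\eta$ be the vector in their plane with $\eta\cdot u_j=h+\ell_j$ for $j=0,1$. Then $\xi\cdot u_j\le\eta\cdot u_j$ for $j=0,1$, and so $|\xi|^2\le\xi\cdot\eta$. Therefore
$$|\xi|^2\le|\eta|^2=\frac{(2h+\ell_0+\ell_1)^2}{4\cos^2(\pi/5)}+\frac{(\ell_0-\ell_1)^2}{4\sin^2(\pi/5)}\le0.382(2h+\ell)^2+0.724\,\ell^2.$$
Adding the same bound for $\xi'$ and using \eqref{E:Q}, we get $Z^2\le3.06h^2+2.76h+3.59$. With \eqref{E:Zlow} this gives $2.12h^2-5.68h+1.65\ge0$. But this convex function is negative at both $h=1$ and $h=2.25$.
\end{proof}

\section{The space of harmonic spinors on the Davis hyperbolic 4-manifold}

\subsection{Order of vanishing}
The first two results of this section hold for every spin structure on $M$.

\begin{theorem}\label{T:vanish}
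A harmonic spinor on $M$ that vanishes to order $7$ at both $C$ and $A$ is zero.
\end{theorem}
\begin{proof}
Suppose that $\psi\ne0$ is such a spinor, and put $F=|\psi|^2$. By \eqref{E:lich} we have $\Delta F=2|\nabla\psi|^2-6F$, and so $\int_M|\nabla\psi|^2=3\int_MF$. Lemmas \ref{L:max} and \ref{L:min} give
$$\int_M\Theta\,\Delta F\le6(3.85)\int_MF-6\int_M\Theta F\le6\Big(\frac{3.85}{1.8}-1\Big)\int_M\Theta F<7\int_M\Theta F.$$
We will show that nevertheless $\int_M\Theta\,(\Delta F-7F)>0$.

Unfolding the sum that defines $\Theta$ expresses this integral as $I(v_5)+I(v_1)$, where
$$I(p)=\int_{H^4}\big(\lambda-\cosh d(x,p)\big)_+(\Delta F-7F)\,dx.$$
Let $\Phi$ be the spherical mean \eqref{E:mean} about $p$. In the variable $c$, the radial volume element is $2\pi^2(c^2-1)\,dc$, and the spherical mean of $\Delta F$ is $(c^2-1)^{-1}((c^2-1)^2\Phi')'$. We integrate by parts and use the identity $(c^2-1)\varphi_k'=(2k+3-3c)\varphi_k$ to obtain
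\begin{align*}
\frac{I(p)}{2\pi^2}&=\int_1^\lambda\Big((c^2-1)^2\Phi'-7(\lambda-c)(c^2-1)\Phi\Big)dc\\
&=\sum_{k\ge7}a_k\int_1^\lambda(2k+3-7\lambda+4c)(c-1)^2G_k(c)\,dc,
\end{align*}
where $G_k(c)=(c-1)^{k-1}/(c+1)^{k+2}$. The function $G_k$ is increasing for $1\le c\le(2k+1)/3$, and hence on $[1,\lambda]$ when $k\ge7$. Put $c_0=(7\lambda-17)/4$, which lies in $(1,\lambda)$. For $k\ge7$, the $k$th integral is at least
\begin{align*}
\int_1^\lambda4(c-c_0)(c-1)^2G_k(c)\,dc&\ge G_k(c_0)\int_1^\lambda4(c-c_0)(c-1)^2dc\\
&=\tfrac13G_k(c_0)(\lambda-1)^3(18-8\sqrt5).
\end{align*}
This is positive, since $324>320$. The $a_k$ are non-negative and not all zero. Hence $I(v_5)$ and $I(v_1)$ are both positive, which is a contradiction.
\end{proof}

\subsection{A first upper bound}
The Euler characteristic of $M$ is $26$, so $\vol(M)=26\cdot4\pi^2/3$. Ratcliffe and Tschantz \cite{RT1} found that the injectivity radius of $M$ is $1.3825\ldots$. We use these values in a local estimate of the kind used by DeGeorge and Wallach \cite{DW}.

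\begin{proposition}\label{P:104}
We have $\dim\HH<104$.
\end{proposition}
\begin{proof}
Let $x\in M$ and $\psi\in\HH$. Integrate $|\psi|^2$ over the embedded ball of radius $1.38$ about $x$, keeping only the term $k=0$ of \eqref{E:mean}. This gives $\int_M|\psi|^2\ge B\,|\psi(x)|^2$, where
$$B=16\pi^2\int_1^{\cosh1.38}\frac{c-1}{(c+1)^2}\,dc=16\pi^2\sum_{j\ge2}\frac{t^j}j,\qquad t=\tanh^2(0.69)>0.357.$$
The first four terms of the series add up to more than $0.084>1/12$. Hence $B>4\pi^2/3$.

Evaluation at $x$ is thus a linear map on $\HH$ of rank at most $4$ and of norm at most $B^{-1/2}$. So an orthonormal basis $\{\psi_i\}$ of $\HH$ satisfies $\sum|\psi_i(x)|^2\le4/B$. Integrating over $M$, we get $\dim\HH\le4\vol(M)/B<104$.
\end{proof}

\subsection{The symmetry group}
Now give $M$ its fully symmetric spin structure $\hat\Gamma$, and let $\hat G$ be the group of symmetries of this spin structure. We recall the results of \cite[\S\S3--5 and \S9]{RT2}.

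The group $\hat G$ has order $28800$, and it contains a lift of $\sigma$, which interchanges $C$ and $A$. The lifts to $\Spin(4)$ of the orientation preserving symmetries of $P$ form a subgroup $K$ of index $2$. We have $K=2I\times2I\subset{\rm SU}(2)\times{\rm SU}(2)$, where $2I$ is the binary icosahedral group. The conjugacy classes of $2I$ are distinguished by their traces in ${\rm SU}(2)$. Its irreducible representations are denoted by $1,2,2',3,3',4,4',5,6$, according to their dimensions. The restrictions of $S^0,\dots,S^7$ to $2I$ are
\begin{equation}\label{E:sym}
1,\quad2,\quad3,\quad4',\quad5,\quad6,\quad3'\oplus4,\quad2'\oplus6.
\end{equation}

Let $a\mapsto a^*$ interchange $2$ with $2'$ and $3$ with $3'$, and fix the other five representations. There are $20$ irreducible representations of $\hat G$ on which $-1$ acts as $-1$. We denote them by $[a,b]$, with $a\in\{2,2',4',6\}$ and $b\in\{1,3,3',4,5\}$, where
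$$[a,b]\big|_K=(a\otimes b)\oplus(b^*\otimes a^*).$$
By \cite[Theorem 9.1]{RT2}, there is a sum $\rho$ of such representations, possibly zero, with
\begin{equation}\label{E:index}
\HH^+\cong[2',3']\oplus\rho,\qquad\HH^-\cong[2,3]\oplus\rho.
\end{equation}

\begin{lemma}\label{L:list}
Every irreducible constituent of $\rho$ is one of
$$[6,3],\quad[6,3'],\quad[4',5],\quad[6,4],\quad[6,5].$$
Their dimensions are $36$, $36$, $40$, $48$, and $60$.
\end{lemma}
\begin{proof}
Let $V$ be an irreducible $\hat G$-subrepresentation of $\HH^+$ or of $\HH^-$. Taking the Taylor polynomial $f_0+\dots+f_6$ at $v_5$ is a $K$-equivariant map on $V$. If this map were zero, then every element of $V$ would vanish to order $7$ at $C$. The same would hold at $A$, because $V$ is invariant under the lift of $\sigma$. This contradicts Theorem \ref{T:vanish}.

Hence $V|_K$ shares a constituent with one of the representations \eqref{E:jets} with $k\le6$. By \eqref{E:sym}, the constituents available in one chirality are
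\begin{gather*}
2\otimes1,\quad3\otimes2,\quad4'\otimes3,\quad5\otimes4',\quad6\otimes5,\quad3'\otimes6,\quad4\otimes6,\\
2'\otimes3',\quad2'\otimes4,\quad6\otimes3',\quad6\otimes4.
\end{gather*}
In this chirality, $V$ is therefore one of the five representations in the statement, or one of
$$[2,1],\quad[2',3'],\quad[2',4],\quad[4',3].$$
In the other chirality the tensor factors are reversed. There $V$ is one of the same five, or one of
$$[2',1],\quad[2,3],\quad[2,4],\quad[4',3'].$$
The last two lists are disjoint, and a constituent of $\rho$ occurs in both chiralities.
\end{proof}

\begin{lemma}\label{L:mirror}
The representations $a\otimes b$ and $b\otimes a$ have the same multiplicity in $\rho|_K$.
\end{lemma}
\begin{proof}
Let $e\in\mathbb R^4$ be a unit normal to the mirror of a reflection $r$ that preserves $P$. Conjugation by $e$ in the Clifford algebra is an automorphism of $\Spin^+(4,1)$ that covers conjugation by $r$ and preserves $K$. The reflection $r$ normalizes $\Gamma$, and $\hat\Gamma$ is the only lift of $\Gamma$ normalized by $K$ \cite[\S10.3]{RRT}. Hence $e\hat\Gamma e^{-1}=\hat\Gamma$.

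View spinors on $M$ as $\Spin(4)$-equivariant functions from $\hat\Gamma\backslash\Spin^+(4,1)$ to $W^+\oplus W^-$, and put $(R\psi)(g)=e\cdot\psi(e^{-1}ge)$. The invertible operator $R$ reverses chirality. It anticommutes with $\dirac$, because $e^{-1}ve=-rv$ for $v\in\mathbb R^4$. So it maps $\HH^+$ onto $\HH^-$, and it carries the action of $k\in K$ to that of $eke^{-1}$.

Clifford multiplication by $e$ interchanges $W^+$ and $W^-$. Comparing traces on these spaces, we see that $e(p,q)e^{-1}$ is conjugate to $(q,p)$ in $K$. Thus $\HH^-|_K$ is obtained from $\HH^+|_K$ by reversing the tensor factors. The same operation takes $[2',3']|_K$ to $[2,3]|_K$. By \eqref{E:index}, it preserves $\rho|_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:davis}]
By \eqref{E:index} and Proposition \ref{P:104}, we have $24+2\dim\rho<104$, and so $\dim\rho<40$. By Lemma \ref{L:list}, if $\rho$ is not zero, then it is $[6,3]$ or $[6,3']$. These restrict to $(6\otimes3)\oplus(3'\otimes6)$ and $(6\otimes3')\oplus(3\otimes6)$, and Lemma \ref{L:mirror} excludes both. Therefore $\rho=0$. We conclude that $\HH^+\cong[2',3']$ and $\HH^-\cong[2,3]$, and that $\dim\HH=24$.
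\end{proof}

All of the lower bounds in this paper come from isometries with fixed points. We do not know what happens in a commensurability class that has no suitable isometries.

\subsection*{Question}
Does every closed hyperbolic manifold have a finite spin cover with a non-zero harmonic spinor?

\end{document}
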